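\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\GGG}{{\mathcal G}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\VVV}{{\mathcal V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eo}{e_{\mathrm{orb}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{emptytheorem}[equation]{}
\newtheorem{remark}[equation]{Remark}

\title{A numerical criterion for ruledness and rationality of threefolds}
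\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize ruled threefolds, and hence rational ones, by an
inequality between the degree of a projective model and the arithmetic
genus of its hyperplane section. The inequality is optimal up to an
additive constant. Similar inequalities characterize conic bundles and
Mori fibrations.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{threefold} we mean an irreducible three-dimensional projective
variety $X\subset\PP^N$ over $\CC$, with arbitrary singularities. It is
\emph{ruled} if it is birational to $Z\times\PP^1$ for a surface $Z$. Let
$S$ be a resolution of a general hyperplane section of $X$ and put
\[
d=\deg X,\qquad \chi=\chi(\OOO_S).
\]
A \emph{model} of $X$ is any threefold birational to $X$.

Classically, a surface is ruled if and only if it has a model of degree
greater than $2g-2$, where $g$ is the sectional genus. In dimension three
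one has the following consequence of a classification due to Campana and
Flenner.

\begin{theorem}[\cite{CF}]\label{th-CF}
If $S$ is rational and $d\ge5$, then $X$ is rational.
\end{theorem}

Prokhorov \cite{P1} used this classification to prove that most Fano
threefolds with canonical Gorenstein singularities and a non-cDV point are
rational. Projection from that point replaces K3 sections by rational ones.
One would like a criterion that makes no assumption on $S$. The following
examples show what form it can take.

\begin{examples}\label{ex}
(i) (Ruled threefolds.) Embed $Z\times\PP^1$, with $Z$ smooth, by
$\OOO(H)\boxtimes\OOO(1)$. Then $\chi=\chi(\OOO_Z)$, while $d=3H^2$ is
arbitrarily large.

(ii) (Conic bundles.) Every conic bundle is birational to a standard one
$\pi\colon Y\to Z$ \cite{S}. Let $\Delta$ be its discriminant curve. Embed
$Y$ by $-K_{Y/Z}+n\pi^*H$, with $H$ ample and $n\gg0$. Then
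\[
d=6n^2H^2-3n\,\Delta\cdot H-K_{Y/Z}^3,\qquad
\chi=2\chi(\OOO_Z)+\tfrac12nH\cdot(nH+K_Z).
\]
Thus $d/\chi\to12$, and $12\chi-d=3n(2K_Z+\Delta)\cdot H+\mathrm{const}$.

(iii) (Cubics.) In (ii) let $Y\to\PP^2$ be the blowup of a line on a smooth
cubic in $\PP^4$. This threefold is not ruled \cite{CG}. Here
$d=6n^2-15n+9$ and $\chi=2+n(n-3)/2$, so
\[
d-12\chi=3n-15=\sqrt{18\chi}+O(1).
\]

(iv) (Other Mori fibre spaces.) Embed a del Pezzo fibration with fibre $F$
of degree $e$ by $-mK+nF$, where $m\ge3$ is fixed and sufficiently
divisible. As $n\to\infty$, the ratio $d/\chi$ tends to
$6m^2e/(2+m(m-1)e)>6$. For a $\QQ$-Fano threefold embedded by $-mK$ we have
$d-6\chi=\frac32m^2(-K)^3+O(m)$.
\end{examples}

Our main result says that these growth rates detect the birational structure
of the threefold.

\begin{theorem}\label{main}
A threefold has one of the following properties if and only if it has a
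model satisfying the corresponding inequality:
\begin{enumerate}
\item[(i)] it is uniruled: $d>6\chi$;
\item[(ii)] it is birational to a Mori fibre space over a curve or a
surface: $d>6\chi+6d^{2/3}$;
\item[(iii)] it is birational to a conic bundle: $d>11.7\chi+240$;
\item[(iv)] it is ruled or birational to a smooth cubic in $\PP^4$:
$d>12\chi+240$;
\item[(v)] it is ruled: $d>12\chi+\sqrt{18|\chi|}+240$.
\end{enumerate}
\end{theorem}

A ruled rationally connected threefold is rational. Hence we get the
following.

\begin{corollary}
A rationally connected threefold is rational if and only if it has a model
with $d>12\chi+\sqrt{18\chi}+240$. Here $\chi=p_g(S)+1$.
\end{corollary}

\begin{remark}
(a) Examples \ref{ex} prove the ``only if'' assertions. They also show that
the coefficients $12$ and $18$ are optimal. We do not claim this for $11.7$
and $240$. The theorem does not bound the degree of the required model, so
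it is not an algorithm for deciding rationality.

(b) Assertion (i) is essentially a consequence of Miyaoka's work \cite{Mi}
and is included for completeness. The main assertions are (iii)--(v).
Threefolds with uniruled sections were studied by Mella \cite{Me}, and
numerical conditions for being covered by lines were given by Knutsen,
Novelli and Sarti \cite{KNS}. For lower bounds on adjoint systems of smooth
threefolds see \cite{BS}.

(c) The divisor $2K_Z+\Delta$ and the exceptional role of the cubic are
familiar from the Iskovskikh--Shokurov rationality criterion for conic
bundles \cite{I1}, \cite{P3}, whose proof was recently completed in
\cite{CKPZ}. We use only the classical, constructive half of that criterion.
\end{remark}

The proof starts with the minimal model program for the system of hyperplane
sections, as in \cite{A}, \cite{CF}, \cite{P1}. We then apply Bogomolov's
inequality to the tangent sheaf, following \cite{Mi} and \cite{K}. The new
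ingredients are estimates for foliations on non-ruled threefolds
(Section~\ref{s-fib}) and a sharp inequality for threefolds fibred in conics
(Section~\ref{s-double}). The former use volume integrals of the kind
familiar from K-stability \cite{F}.

\section{Preliminaries}
\subsection*{Notation}
Pull-backs of divisors are often denoted by the same letter. We write
$D_1\preceq D_2$ if $D_2-D_1$ is pseudo-effective, and $t_+=\max(t,0)$. The
log discrepancy of a divisorial valuation $v$ is $\ld(v)$. In a log
canonical (lc) pair we allow negative coefficients. Mori fibre spaces are
$\QQ$-factorial and terminal.

\subsection*{Linear systems}
We apply Alexeev's minimal model program for terminal pairs to the
hyperplane sections on a resolution of $X$.

\begin{proposition}[\cite{A}, see also {\cite[\S2]{P1}}]\label{prop-A}
The threefold $X$ is birational to a $\QQ$-factorial terminal $W$ on which
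the system of hyperplane sections has only isolated base points. Its general
member is smooth and lies in the smooth locus of $W$. If $L$ is the class of
this system, then either $K_W+L$ is nef, or there is a Mori fibre space
$W\to Z$ with $-(K_W+L)$ ample over $Z$.
\end{proposition}

The divisor $L$ is Cartier and big. It is semiample by Zariski's theorem,
and $L^3\ge\deg X$.

\begin{theorem}[\cite{N}, \cite{P2}]\label{th-64}
If $Y$ is a $\QQ$-factorial terminal Fano threefold of Picard number one,
then $-K_Y^3\le64$.
\end{theorem}

\subsection*{Surfaces over function fields}
Let $\Bbbk$ be the function field of a curve. A geometrically rational
surface over $\Bbbk$ has a dense set of $\Bbbk$-points \cite{GHS},
\cite[IV.6]{Ko}. Hence a del Pezzo surface or a conic bundle with $K^2\ge5$
is $\Bbbk$-rational \cite[\S4]{I2}. So a Mori model $F_0$ of a geometrically
rational surface that is not $\Bbbk$-rational is of one of two types:
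\begin{enumerate}
\item[(D)] a del Pezzo surface of degree $e\le4$ with
$\operatorname{Pic}F_0=\ZZ K_{F_0}$;
\item[(C)] a conic bundle over $\PP^1$ without sections, with at least four
singular geometric fibres, the two components of each being conjugate.
\end{enumerate}
In case (D) with $e=4$, the blowup of a general $\Bbbk$-point is a conic
bundle.

\subsection*{Foliations}
For a foliation $\FFF\subset T_X$ put $K_\FFF=-c_1(\FFF)$. If $\FFF$ is
given by a fibration over a curve $B$, then
$K_\FFF=K_{X/B}-\sum(n_i-1)F_i$, where the $F_i$ are the components of the
fibres and the $n_i$ are their multiplicities.

\begin{theorem}\label{th-fol}
Let $X$ be a smooth projective variety.

{\rm(i) \cite[Theorem 1.1]{CP}} If the maximal destabilizing subsheaf of
$T_X$ with respect to a movable class has positive slope, then it is a
foliation with algebraic, rationally connected leaves.

{\rm(ii) \cite[Proposition 4.1]{D}} Let $\FFF$ be given by a morphism with
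connected general fibre $F$, and let $\Lambda$ be an effective
$\QQ$-divisor. If $(F,\Lambda|_F)$ is lc and $\kappa(K_F+\Lambda|_F)\ge0$,
then $K_\FFF+\Lambda\succeq0$.
\end{theorem}

We use (ii) only for $\dim F\le2$, where the condition on $\kappa$ is
equivalent to $K_F+\Lambda|_F\succeq0$.

\begin{remark}\label{rem-vert}
On a smooth fibred surface with fibre $C$, let $R$ be a vertical divisor
such that every fibre has a component of coefficient $\le0$ in $R$. Then
$uC+R\succeq0$ implies $u\ge0$. Indeed, the components with positive
coefficient form a negative definite configuration. So some nef divisor is
orthogonal to them and positive on $C$.
\end{remark}

\subsection*{Volumes}
Let $L'$ be a nef and big $\QQ$-divisor on a smooth threefold $X$. Let $F$
be a very general member of a base point free system of irreducible
surfaces. Put $t_0=\sup\{t: L'-tF\text{ is big}\}$, and for $0\le t<t_0$ let
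$V(t)=\vol_{X|F}(L'-tF)$ be the restricted volume. By \cite{BFJ} and
\cite{ELMNP},
\begin{equation}\label{eq-vol}
L'^3=3\int_0^{t_0}V(t)\,dt,\qquad V(t)\le V(0)=L'^2\cdot F,
\end{equation}
and $\sqrt V$ is continuous and concave. For rational $t$ we have
$V(t)=\lim V_n$, where $n^2V_n$ is the moving self-intersection number of
the restriction of $|n(L'-tF)|$ to $F$.

\section{Fibrations on non-ruled threefolds}\label{s-fib}
In this section $X$ is smooth and not ruled, and $L$ is a semiample divisor
such that $|L|$ defines a birational map.

\subsection*{Fibrations into rational curves}
\begin{lemma}\label{lem-curves}
Let $\pi\colon X\to Z$ be a morphism onto a normal $\QQ$-factorial surface
with general fibre $\PP^1$, and let $\FFF$ be its foliation. Let $L'$ be the
multiple of $L$ of degree $2$ on the fibres, and put $P=\pi_*(L'^2)$. Suppose
that
\[
K_\FFF+L'\sim_\QQ\pi^*M+R,
\]
where $R$ does not dominate $Z$ and every irreducible curve on $Z$ is the
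image of a prime divisor not occurring in $R$. Then $P\preceq4M$ and
$L'^3\le\frac32M\cdot P$.
\end{lemma}
\begin{proof}
The generic fibre of $\pi$ is a conic without points. Let $H$ be the generic
member of a very ample linear system on $Z$, defined over the function field
of this system. Put $T=\pi^{-1}(H)$ and let $C$ be the class of a fibre of
$T\to H$. The function field of $H$ is purely transcendental over $\CC(Z)$,
so the generic fibre of $T\to H$ has no points either.

Put $\varphi(u)=\vol(L'|_T-uC)$. If $u\in\QQ$ and $\varphi(u)>0$, this class
contains an effective $\QQ$-divisor defined over the ground field of $T$.
Its horizontal coefficients are at most $1$, since all closed points of the
generic fibre have degree at least $2$. Theorem \ref{th-fol}(ii) and
Remark~\ref{rem-vert} give $u\le M\cdot H$.

The number $-\varphi'(u)/2$ is the degree on $C$ of the positive part in the
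Zariski decomposition. It is at most $2$ and does not increase with $u$.
Thus $\varphi$ is convex and $P\cdot H=\varphi(0)\le4M\cdot H$, which gives
$P\preceq4M$. Restricted volumes are bounded by volumes on $T$, so
\eqref{eq-vol} gives
\[
L'^3\le\frac3{H^2}\int_0^{M\cdot H}\varphi(u)\,du
\le\frac{3(M\cdot H)(P\cdot H)}{2H^2}.
\]
The divisor $P$ is nef. It is big, since $\varepsilon\pi^*H\preceq L'$
implies $2\varepsilon H\preceq P$. Now let the ray of $H$ tend to that of
$P$.
\end{proof}

\subsection*{Fibrations into rational surfaces}
Let $X\to B$ be a fibration over a curve with rational general fibre, and
let $\FFF$ be its foliation. We write $F$ both for a general fibre and for
the generic one. The latter is not rational over $\Bbbk=\CC(B)$. Let
$\tau_F$ be the least $t$ with $K_F+tL|_F\succeq0$.

The minimal model program with scaling over $\Bbbk$ gives a morphism
$F\to F_0$ onto a surface of type (D) or (C). In case (D) the image of $L$
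is a multiple of $K_{F_0}$. In case (C) it has even degree on the conic $C$.
So $\tau_F=1/k$ for an integer $k$. With $L'=L/k$ we have
\begin{equation}\label{eq-F}
K_F+L'|_F\equiv\alpha C+\sum(1-m_i/k)E_i,\qquad 0\le m_i\le k.
\end{equation}
Here $\alpha\ge0$, and the term $\alpha C$ is absent in case (D). The $E_i$
are the total transforms of the geometric points blown up, and
$m_i=L\cdot E_i$. Put
\[
\ell=L^2\cdot F,\qquad a=\max\{t: tF\preceq K_\FFF+L'\}.
\]
Theorem \ref{th-fol}(ii) gives $a\ge0$.

\begin{proposition}\label{prop-pencil}
{\rm(i)} If $k=1$ and $F_0$ is of type {\rm(D)}, then $L^3\le3ea$.

{\rm(ii)} If $k=2$, then $\ell\ge4$, $(K_X+L)\cdot L\cdot F\ge4$, and
\[
L^3\le6a(\ell+c),\qquad c=32/9.
\]
If moreover $F_0$ is of type {\rm(D)} with $e\le3$, one can take $c=2$.
\end{proposition}

\begin{proof}
\emph{Step 1: small degrees.} The system $|L|$ maps $F$ birationally onto a
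surface of degree at most $\ell$. This degree is at least $3$, as $F$ is not
$\Bbbk$-rational. So $\ell\ge3$.

Let $k=2$. By \eqref{eq-F} the even number $(K_F+L)\cdot L$ is at least
$\ell/2$. If $\ell=3$, the Hodge index theorem shows that $L|_F$ is the
pull-back of the hyperplane class of a cubic surface. Then
$(K_F+L)\cdot L\le0$, which is impossible. So $\ell\ge4$. If
$(K_F+L)\cdot L=2$, then $\ell=4$, $\alpha=0$, and all $m_i\in\{0,2\}$. Then
$L|_F$ is the pull-back of $-2K$ from a weak del Pezzo surface of degree
$1$, and is not birational. This proves the first two assertions of (ii).

\emph{Step 2: singular divisors.} Let $\Lambda\equiv L'-tF$ be an effective
$\QQ$-divisor with $t>a$, and let $\bar\Lambda$ be its image on $F_0$. We
claim:
\begin{enumerate}
\item[$(*)$] there is no $\Lambda'\le\bar\Lambda$ defined over $\Bbbk$ such
that $(F_0,\Lambda')$ is lc and $K_{F_0}+\Lambda'\succeq0$.
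\end{enumerate}
Otherwise take the crepant pull-back of $\Lambda'$ to a log resolution $F'$
dominating $F$, and discard its components with negative coefficient. The
resulting boundary $\Lambda''$ is lc, and $K_{F'}+\Lambda''\succeq0$. By
\eqref{eq-F} its image on $F$ is at most $\Lambda|_F$. Apply Theorem
\ref{th-fol}(ii) on a blowup of $X$ with generic fibre $F'$ and push
forward. We get $K_\FFF+\Lambda\succeq0$, contrary to $t>a$.

Fix a rational $t\in(a,t_0)$ and a large divisible $n$. Take general members
of $|nL'|$ and $|n(L'-tF)|$, divide them by $n$, and let $\Lambda_0$,
$\Lambda_t$ be their images on $F_0$. Write $\Lambda_t=\Pi+\Theta$, where
$\Pi$ is the movable and $\Theta$ the fixed part. For rational $s\in(a/t,1]$,
assertion $(*)$ applies to
\[
\bar\Lambda=(1-s)\Lambda_0+s\Lambda_t.
\]

\emph{Step 3: type {\rm(D)}.} Suppose that $v(\Lambda_t)>\xi\ld(v)$ for some
divisorial valuation $v$ over $F_0$. Write $\Theta\equiv-\theta K_{F_0}$. The
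global log canonical threshold of a del Pezzo surface of degree $\le4$ is at
least $2/3$ \cite{Ch}. So $v(\Pi)>\beta\ld(v)$, where
$\beta=\xi-3\theta/2$. If $\beta>1/n$, the movable system, taken with
coefficient $1/(n\beta)$, is not lc at some point. By Corti's inequality
\cite[Theorem 3.1]{Co}, two general members meet there with multiplicity
greater than $4n^2\beta^2$. Thus, maximizing over $\theta$,
\begin{equation}\label{eq-D}
V_n-\frac4{n^2}\le e(1-\theta)^2-(2\xi-3\theta)_+^2
\le\frac{4e}{9-e}\Bigl(\frac32-\xi\Bigr)_+^2 .
\end{equation}

Let $k=1$. By $(*)$ with $s=1$ we can take $\xi=1$. So
$V(t)\le\frac45\le\frac49V(0)$ for $t>a$. We claim that
$\int V\le aV(0)$. This is clear if $t_0\le a$. Otherwise put $h=\sqrt V$.
Then $h(a)\le\frac23h(0)$. The concave function $h$ is bounded by $h(0)$ and
by a supporting line $h(a)-\lambda(t-a)$ with $\lambda>0$. Hence
\[
\int_0^{t_0}V\le ah(0)^2+\frac{h(0)^2}{\lambda}
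\Bigl(h(a)-\frac23h(0)\Bigr)\le aV(0).
\]
Since $V(0)=\ell\le e$, this proves (i).

Let $k=2$, and let $r$ be the number of points with $m_i=2$. Then
$2e-2r=(K_F+L)\cdot L\ge4$, so $r\le2$. Let $F_1\to F_0$ be the blowup of
these points. The divisor $K_{F_1/F_0}$ has normal crossings and
coefficients at most $2$. The strict transform of $\Lambda_0$ has
multiplicities at most $1/2$. So, for any $v$,
\[
\frac{v(\Lambda_0)}{\ld(v)}\le
\frac{v(K_{F_1/F_0})+\frac12\ld_{F_1}(v)}{v(K_{F_1/F_0})+\ld_{F_1}(v)}
\le\frac56 .
\]
By $(*)$ the pair $(F_0,\bar\Lambda)$ is not lc, so we can take
$\xi=\frac56+\frac1{6s}$ in \eqref{eq-D}. Letting $s\to a/t$, we see that
$a>0$ and
\[
V(t)\le\frac{e\,(4-t/a)_+^2}{9(9-e)}\quad(t>a),\qquad
\int_0^{t_0}V\le a\Bigl(\frac\ell4+\frac e{9-e}\Bigr).
\]
As $L^3=24\int V$, we get (ii) with $c=4e/(9-e)$. This is less than $32/9$,
and at most $2$ for $e\le3$.

\emph{Step 4: type {\rm(C)}, a bad fibre.} Let $k=2$. The divisors
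$\Lambda_0$, $\Lambda_t$, $\bar\Lambda$ have horizontal coefficients at most
$1$, because the generic conic has no points. Let $\Lambda$ be any of them.
For a geometric point $o\in\PP^1$ with fibre $C_o$, put
\[
b_o(\Lambda)=\max_{v(C_o)>0}\Bigl(1-\frac{\ld(v)-v(\Lambda)}{v(C_o)}\Bigr).
\]
Thus $1-b_o$ is the log canonical threshold of $C_o$ for $(F_0,\Lambda)$. The
number $b_o$ is non-negative, convex in $\Lambda$, and zero for almost all
$o$. Let $\GGG$ be the foliation by conics on a log resolution. There
\[
K_\GGG+\Lambda^{\mathrm{hor}}\equiv\Bigl(2+\alpha-\sum b_o\Bigr)C+R,
\]
where $R$ is vertical and omits the divisors computing the $b_o$. Theorem
\ref{th-fol}(ii) and Remark \ref{rem-vert} give $\sum b_o\le2+\alpha$.

Apply $(*)$ to $\Lambda'=\bar\Lambda-\sum(b_o(\bar\Lambda)-1)_+C_o$. We get
$\sum(b_o(\bar\Lambda)-1)_+>\alpha$. By the previous bound only one summand
is non-zero. So $b_o(\bar\Lambda)>1+\alpha$ for some $o$.

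On the other hand, $b_o(\Lambda_0)\le1/2$. Indeed, if $C_o=C'+C''$, then
$\Lambda_0$ has degree $1$ on each component. By inversion of adjunction
$\Lambda_0+C'$ and $\Lambda_0+C''$ are lc, and so is their average. Let
$C_o$ be smooth. Near a point where $\Lambda_0$ has multiplicity at most
$1/2$, take the average of $2\Lambda_0$ and $C_o$. At any other point the
multiplicity is $1$, and blowing it up reduces us to the case of a singular
fibre.

By convexity, $1+\alpha<\frac12(1-s)+s\,b_o(\Lambda_t)$. Therefore
\begin{equation}\label{eq-delta}
0\le\delta:=2+\alpha-b_o(\Lambda_t)\le\tfrac12(3-1/s).
\end{equation}

\emph{Step 5: type {\rm(C)}, the volume.} We show that
$V_n\le\frac43\delta^2$. Work over $\bar\Bbbk$. Let $v$ compute
$b_o(\Lambda_t)$ and put $\nu=v(C_o)$. Make the cyclic base change of degree
$\nu$ branched at $o$ and at a general point $o'$. An extension of $v$ has
multiplicity one in its fibre. Extract it on a smooth model and contract the
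other components of this fibre. We get a smooth conic bundle $\tilde F$ with
at least $3\nu$ singular fibres. So its relative anticanonical class $J$
satisfies $J^2\le-3\nu$.

Take the crepant pull-back of
$K_{F_0}+\Lambda_t+(1-b_o)C_o+C_{o'}\equiv\delta C$. The fibres of
$\tilde F$ over $o$ and $o'$ get coefficient $1$. Hence
\[
\tilde\Pi+\tilde\Theta\equiv J+\nu\delta\tilde C,
\]
where the transforms $\tilde\Pi$, $\tilde\Theta$ are taken away from $o$.
Since $\Theta$ is defined over $\Bbbk$, the divisor $\tilde\Theta$ has equal
degrees on the two components of each singular fibre. So
$\tilde\Theta\equiv\theta J+\beta\tilde C$ for some $\theta\in[0,1]$ and
$\beta$. Here $\beta\ge0$. This is clear if $\theta=0$. Otherwise
$\Theta/\theta$ has horizontal coefficients at most $1$, and Theorem
\ref{th-fol}(ii) applies. Consequently
\[
\nu V_n\le\tilde\Pi^2\le-3\nu(1-\theta)^2+4\nu\delta(1-\theta)
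\le\tfrac43\nu\delta^2 .
\]
Letting $s\to a/t$ in \eqref{eq-delta}, we get $a>0$ and
$V(t)\le\frac13(3-t/a)_+^2$ for $t>a$. Thus
$L^3=24\int V\le24a(\ell/4+8/9)$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}
Ruled threefolds have all five properties. So let $X$ be non-ruled. We must
show that $X$ violates the inequality for each property that it lacks.

Take $(W,L)$ as in Proposition \ref{prop-A}. It suffices to bound $L^3$ in
place of $\deg X$, and \emph{in this section we put $d=L^3$}. (For (ii),
note that $d-6d^{2/3}$ is negative for $d<216$ and increasing afterwards.)

Suppose that $-(K_W+L)$ is ample over $Z$. If $\dim Z=2$, then $L$ gives a
section. If $\dim Z=1$, the generic fibre is not of type (D), so it is
rational. In both cases $X$ would be ruled. If $Z$ is a point, then $d\le64$
and $S$ is a del Pezzo surface, so $\chi=1$. Then $X$ is uniruled and
violates the inequalities in (ii)--(v).

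\begin{emptytheorem}
From now on $D=K_W+L$ is nef. Let $S\subset W$ be a general member of our
system, so $K_S=D|_S$ is nef. We replace $X$ by a resolution
$p\colon X\to W$, which we blow up further when necessary. Put
\[
x=D^2\cdot L,\qquad y=D\cdot L^2,\qquad
\tau=\min\{t\ge0: K_W+tL\succeq0\}\le1.
\]
Noether's formula and the Bogomolov--Miyaoka--Yau inequality on $S$ give
\begin{equation}\label{eq-Noether}
12\chi=x+y+c_2(W)\cdot L,\qquad 0\le x\le9\chi.
\end{equation}
Let $Q$ be a nef class on $X$ with $Q\preceq K_X+\tau L$. Since
$Q\le p^*p_*Q$, we have $(1-\tau)L+Q\preceq D$. Therefore
\begin{equation}\label{eq-Q}
y\ge(1-\tau)d+Q\cdot L^2,\qquad x\ge(1-\tau)y+Q\cdot D\cdot L.
\end{equation}
In particular $y=(1-\tau+z)d$ with $z\ge0$.
\end{emptytheorem}

Define the slope of a sheaf $\GGG$ on $X$ as
$c_1(\GGG)\cdot L^2/(d\operatorname{rk}\GGG)$. Let
$\mu_1\ge\mu_2\ge\mu_3$ be the Harder--Narasimhan slopes of $T_X$, repeated
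according to rank. They do not depend on the resolution, and their sum is
$\tau-z$.

\begin{claim}\label{cl-slope}
We have $\mu_1\le\tau/2$. If $\tau=1/2$, then $\mu_1\le7/34$.
\end{claim}
\begin{proof}
We may assume $\mu_1>0$. Let $\FFF$ be the maximal destabilizing subsheaf.
If $\FFF=T_X$, then $\mu_1\le\tau/3$. Otherwise, by Theorem
\ref{th-fol}(i), we may assume that $\FFF$ is given by a morphism with
rational fibres.

Let $\FFF$ have rank $1$. By flattening we can choose $\pi\colon X\to Z$
with $Z$ smooth, so that the divisors contracted to points are exceptional
over $W$. The degree of $L$ on a fibre is an even number $2k$, and
$k\tau\ge1$. In Lemma \ref{lem-curves} we can choose $M$ so that $R$ is
effective outside these divisors. Then $R\cdot L^2\ge0$, and the lemma gives
$(K_\FFF+L/k)\cdot L^2\ge2d/(3k)$. So $\mu_1\le1/(3k)\le\tau/3$.

Let $\FFF$ have rank $2$. In the notation of Proposition \ref{prop-pencil}
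we have $1/k\le\tau$ and $2\mu_1\le1/k-a\ell/d$. Thus $\mu_1\le\tau/2$, and
$\mu_1\le1/6$ if $k\ge3$. If $k=2$, then
\[
\frac{a\ell}d\ge\frac{\ell}{6(\ell+32/9)}\ge\frac3{34},
\]
because $\ell\ge4$. This gives $\mu_1\le7/34$.
\end{proof}

\begin{claim}\label{cl-Bog}
If $\mu_1\le m$, then
$24\chi\ge3x+\bigl(1-2m^2-(\tau-z-2m)^2\bigr)d$.
\end{claim}
\begin{proof}
Take $p$ to be an isomorphism near $S$. Apply Bogomolov's inequality for nef
polarizations \cite{Mi}, \cite{L2} and the Hodge index theorem to the
Harder--Narasimhan factors. This gives
\[
(2c_2(X)-K_X^2)\cdot L\ge-d\sum\mu_i^2.
\]
Since $K_X^2\cdot L=x-2y+d$, we get $24\chi\ge3x+(1-\sum\mu_i^2)d$ from
\eqref{eq-Noether}. The conditions $\mu_i\le m$, $\sum\mu_i=\tau-z$ define a
triangle, and $\sum\mu_i^2$ is largest at its vertices.
\end{proof}

\begin{claim}\label{cl-tau}
If $\tau\le2/3$, then $24\chi\ge(4-6\tau+\frac52\tau^2)d$.
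\end{claim}
\begin{proof}
Take $m=\tau/2$ and use $x\ge(1-\tau)y$. Then
\[
24\chi\ge\bigl(4-6\tau+\tfrac52\tau^2+z(3-3\tau-z)\bigr)d.
\]
This suffices for $z\le3(1-\tau)$. Otherwise $x\ge4(1-\tau)^2d$, and
\eqref{eq-Noether} gives $24\chi\ge\frac{32}3(1-\tau)^2d$. For $\tau\le2/3$
this is stronger than the claim.
\end{proof}

\begin{emptytheorem}
If $\tau=0$, then $d\le6\chi$ and we are done. Let $\tau>0$. The
$K_W$-minimal model program with scaling of $L$ ends with a Mori fibre space
$\pi\colon Y\to Z$. In particular $X$ is uniruled, which proves (i). We may
assume that $X$ dominates $Y$. Then
\begin{equation}\label{eq-A}
K_X+\tau L\sim_\QQ\pi^*A+(\text{effective and exceptional over }Y),
\end{equation}
with $A$ nef.

Let $Z$ be a point. Then $d\le64/\tau^3$ by Theorem \ref{th-64}. If
$\tau>2/3$, then $d<216$ and we are done. Otherwise Claim \ref{cl-tau} gives
$6\chi\ge(1-\frac32\tau)d\ge d-6d^{2/3}$. It also gives
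\[
d-11.7\chi\le\max_{t>0}\frac{64}{t^3}
\Bigl(1-\frac{11.7}{24}\bigl(4-6t+\tfrac52t^2\bigr)\Bigr)<112.
\]
This settles the case of a point and proves (ii).

Let $\dim Z>0$. The generic fibre of $\pi$ is a conic without points or a
surface of type (D). Hence $\tau=1/k$ for an integer $k$. If $k\ge3$, then
$d\le11\chi$ by Claim \ref{cl-tau}. Two cases remain.
\end{emptytheorem}

\begin{emptytheorem}
\emph{The case $k=2$.} We may assume $d>64$. Put $w=2/15$ if $X$ is not
birational to a conic bundle, and $w=3/26$ otherwise. We first prove
\begin{equation}\label{eq-gain}
x\ge\tfrac14d+wd-160,\qquad x\ge\tfrac12y+\tfrac12wd-80.
\end{equation}

Let $\dim Z=2$. Outside finitely many points of $Z$ the morphism $\pi$ is an
ordinary conic bundle. So Lemma \ref{lem-curves} applies with $M=A-K_Z$. If
$K_Z+\frac32A\succeq0$, then $M\preceq\frac52A$ and
$\pi^*A\cdot L^2=4A\cdot P\ge2d/15$. Now \eqref{eq-gain} follows from
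\eqref{eq-Q} with $Q=\pi^*A$, since $Q\cdot D\cdot L\ge\frac12Q\cdot L^2$.

If $K_Z+\frac32A$ is not pseudo-effective, run the $(K+\frac32A)$-minimal
model program on the minimal resolution of $Z$. It ends with a
$\PP^1$-bundle or with $\PP^2$. The fibres, or the lines through a general
point, give a pencil of rational curves $\gamma$ on $Z$ with
$-K_Z\cdot\gamma\le3$ and $A\cdot\gamma<2$. After blowing up $X$, their
preimages form a fibration $X\to B$ into rational surfaces with
$\tau_F=1/2$. By Lemma \ref{lem-curves},
\[
\ell\le4P\cdot\gamma\le16M\cdot\gamma\le80.
\]
If $\dim Z=1$, then $X\to Z$ itself is such a fibration, with $\ell\le16$.
Here we take for $F_0$ the generic fibre of $\pi$.

For these fibrations we claim that
\begin{equation}\label{eq-DLF}
D\cdot L\cdot F\ge\max(\ell/2,4).
\end{equation}
The bound $\ell/2$ follows from $L/2\preceq D$. So let $\ell<8$. Since
$d>64$, the Hodge index theorem on $S$ shows that the integer
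$p(F)^2\cdot L$ is at most $0$. It equals $E'\cdot F\cdot L$, where
$p^*p(F)=F+E'$. A $p$-exceptional prime divisor $E$ with
$E\cdot F\cdot L>0$ would map onto a curve in $p(F)$, and so would occur in
$E'$. Hence there is no such divisor. Thus
$D\cdot L\cdot F=(K_X+L)\cdot L\cdot F\ge4$ by Proposition
\ref{prop-pencil}.

We have $K_\FFF-2F\preceq K_X$, so \eqref{eq-Q} applies with $Q=(a-2)_+F$.
Put $u=\ell/2+\max(\ell/2,4)$, so that $u\le80$. By \eqref{eq-DLF},
\[
x\ge\tfrac14d+(a-2)u,\qquad x\ge\tfrac12y+\tfrac12(a-2)u.
\]
Moreover $u\ge8(\ell+c)/(8+c)$, so Proposition \ref{prop-pencil} gives
$au\ge4d/(24+3c)$. This equals $3d/26$ for $c=32/9$. If $X$ is not
birational to a conic bundle, then $\dim Z=1$ and $e\le3$. Then we can take
$c=2$ and get $2d/15$. This proves \eqref{eq-gain}.

If $z\ge3/2$, then $d\le y/2\le x\le9\chi$. Let $z\le3/2$. Claim
\ref{cl-Bog} with $m=7/34$, together with \eqref{eq-gain}, gives
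\[
\frac{24\chi+480}d\ge\frac74+3w-\frac{107}{1156}
+\frac32(z-w)_+-z\Bigl(z-\frac3{17}\Bigr).
\]
The last two terms have non-negative sum, because $w<3/17$ and
$0\le z\le3/2$. The sum of the first three exceeds $2$ for $w=3/26$, and
exceeds $2.057>24/11.7$ for $w=2/15$. So $d\le12\chi+240$ in all cases, and
$d\le11.7\chi+240$ if $X$ is not birational to a conic bundle.
\end{emptytheorem}

\begin{emptytheorem}
\emph{The case $k=1$.} Here we bound the degree of the original model
directly. We may assume that its hyperplane sections form a free system on
$X$, with class $H$. The pair of Proposition \ref{prop-A} is terminal, so
\eqref{eq-A} also holds with $H$ in place of $L$.

Let $\dim Z=1$. Proposition \ref{prop-pencil}(i), applied to $H$, gives
$H^3\le3ea$, where $aF\preceq K_\FFF+H$. By \eqref{eq-F}, a very general
member $S'$ of the free system is an elliptic surface over $Z$. Kodaira's
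canonical bundle formula gives
\[
(K_\FFF+H)|_{S'}\equiv\chi F|_{S'}+R,
\]
where $R$ is vertical. The components of the fibres of the relatively
minimal model have coefficient $\le0$ in $R$. So $a\le\chi$ by Remark
\ref{rem-vert}, and $H^3\le3e\chi\le12\chi$. If $X$ is not birational to a
conic bundle, then $e\le3$ and $H^3\le9\chi$.

Let $\dim Z=2$. Then $X$ has property (iii), the original model is fibred in
conics, and $S$ is not ruled. Assertions (iv) and (v) follow from
Proposition \ref{prop-double} below. This completes the proof of Theorem
\ref{main}.\qed
\end{emptytheorem}

\section{Double cover case}\label{s-double}
In this section $d=\deg X$ again.

\begin{proposition}\label{prop-double}
Suppose that neither $X\subset\PP^N$ nor $S$ is ruled, and that $X$ has a
rational map to a surface whose general fibre is a smooth conic in $\PP^N$.
Then either $d\le12\chi+4$, or $X$ is birational to a smooth cubic and
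$d\le12\chi+\sqrt{18\chi}+7$.
\end{proposition}

\subsection*{Notation}
We may take the base $Z$ to be that of a standard conic bundle, with
discriminant curve $\Delta$. This property of $Z$ is preserved by blowups,
and by contractions of $(-1)$-curves $E$ with $\Delta\cdot E\le1$. Also,
$K_Z+\Delta$ has non-negative degree on each component of $\Delta$. For
these facts see \cite{S}, \cite{I1}, \cite{P3}.

The generic conic corresponds to a quaternion division algebra over
$\CC(Z)$. Identify its hyperplane bundle with its tangent bundle. The
sections are then the pure quaternions. They carry the anisotropic form
$q(s)=s^2$, and the zero scheme of $s$ is the spectrum of
$\CC(Z)(\sqrt{q(s)})$.

The linear forms on $\PP^N$ generate an $\OOO_Z$-module $\VVV$ of pure
quaternions, of rank $3$. After blowing up $Z$, we may assume that $\VVV$ is
locally free and that the fractional ideals of minors of $q|_\VVV$ of all
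sizes are invertible. Write the ideal of values of $q$ as $\OOO(2M)$, where
$M$ is a half-integral divisor. This sheaf is globally generated, so $M$ is
nef. Write
\[
G=\lceil M\rceil=M+\tfrac12B.
\]
After further blowups the reduced curve $B$ is smooth.

Locally, and up to units, the $\OOO(2M)$-valued form $q$ is
$\operatorname{diag}(1,\gamma,\gamma')$ in a basis $e_1,e_2,e_3$. Here
$\gamma,\gamma'$ define effective divisors $\Gamma\le\Gamma'$. The algebra
is the symbol $(q(e_1),q(e_2))$, so it is unramified outside $B$ and
$\Gamma$:
\begin{equation}\label{eq-Delta}
\Delta\le B+\Gamma_{\mathrm{red}}.
\end{equation}

\begin{lemma}\label{lem-chi}
We have $\chi=2\chi(\OOO_Z)+\frac12G\cdot(G+K_Z)$ and $K_Z+G\succeq0$.
\end{lemma}
\begin{proof}
For a general linear form $s$, let $R_s\in|2M|$ be the divisor of $q(s)$.
Then $S$ is birational to the double cover of $Z$ branched in
$R_s+B\in|2G|$.

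At each point of $Z$, the value $q(s)$ is a non-zero quadratic form in $s$,
generically of rank $3$. So the total space of the family $R_s$ is reduced.
Both it and its restriction over $B$ have multiplicity at most $2$
everywhere. The same then holds for the general $R_s$ and for $R_s|_B$. Thus
$R_s+B$ has only double points, and triple points with at least two
tangents. So the double cover has Du Val singularities. The formula for
$\chi$ follows, and $K_Z+G\succeq0$ because $S$ is not ruled.
\end{proof}

\begin{lemma}\label{lem-d}
We have $d\le\frac32M^2+\frac12\vol(3M-\Gamma)$.
\end{lemma}
\begin{proof}
Put $c_i=c_i(\VVV)$, so that $c_1=3M-\frac12(\Gamma+\Gamma')$. In
$\operatorname{Proj}\operatorname{Sym}\VVV$, the closure of the generic
conic is given by the adjugate form of $q$ divided by $\gamma$. Its class is
$2\xi+4M-2c_1-\Gamma$, where $\xi$ is the tautological class. It maps
birationally onto $X$, so
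\begin{equation}\label{eq-d}
d=c_1\cdot(4M-\Gamma)-2c_2.
\end{equation}

Pass to a smooth generically finite Galois cover of $Z$ on which $M$,
$\Gamma/2$, $\Gamma'/2$ become integral divisors. Let $g$, $g'$ be local
equations of the last two. Consider the lattices
\begin{gather*}
\VVV_0=\VVV(-M)=\langle e_1,e_2,e_3\rangle,\\
\VVV_1=\langle e_1,e_2/g,e_3/g\rangle,\qquad
\VVV_2=\langle e_1,e_2/g,e_3/g'\rangle.
\end{gather*}
They do not depend on the basis. Indeed, put $(g_1,g_2,g_3)=(1,g,g')$, and
let $(a_{ij})$ be the transition matrix between two diagonalizing bases. Its
inverse is regular, so the $a_{ij}g_i^2/g_j^2$ are regular. Hence so are the
$a_{ij}g_i/g_j$. This treats $\VVV_2$, and
$\VVV_1=\VVV_2\cap\VVV_0(\Gamma/2)$.

The form $q$ is unimodular on $\VVV_2$. For an invariant polarization, the
maximal destabilizing subsheaf of $\VVV_2$ is generically defined over
$\CC(Z)$. As $q$ is anisotropic, it is generically non-degenerate on this
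subsheaf, which therefore has degree $\le0$. So $\VVV_2$ is semistable, and
$c_2(\VVV_2)\ge0$ by Bogomolov's inequality.

The quotients $\VVV_0/\VVV_1(-\Gamma/2)$ and $\VVV_2/\VVV_1$ are invertible
sheaves on the divisors $\Gamma/2$ and $(\Gamma'-\Gamma)/2$. The form $q$
trivializes their squares. So numerically their Chern characters are those
of the structure sheaves, and
\[
\ch\VVV_0=1+\exp(-\Gamma/2)+\exp(-\Gamma'/2)-c_2(\VVV_2).
\]
Thus $c_2$ is at least the second elementary symmetric function of $M$,
$M-\Gamma/2$, $M-\Gamma'/2$. When we substitute this in \eqref{eq-d}, the
divisor $\Gamma'$ cancels:
\[
d\le\tfrac32M^2+\tfrac12(3M-\Gamma)^2.
\]
Finally, $c_1$ is nef and $c_1\preceq3M-\Gamma$. The square of a
pseudo-effective divisor is at most its volume.
\end{proof}

From now on we replace $\Gamma$ by $\Gamma_{\mathrm{red}}$. Lemma
\ref{lem-d} remains true.

\subsection*{A minimal base}
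Call a component of $B$ \emph{nodal} if it is a $(-2)$-curve on which $M$ is
trivial. Let $Z^\circ$ be the contraction of the nodal curves. It has only
$A_1$-points, and the image $B^\circ$ of $B$ avoids them. On $Z^\circ$ put
\[
\KKK=K_{Z^\circ}+\tfrac12B^\circ,\qquad U=2\KKK+3M.
\]

\begin{lemma}
After replacing $Z$ by a smooth blowdown, and $M$, $B$, $G$, $\Gamma$ by
their images, we may assume that $U$ is nef, while $B$ stays smooth and
Lemmas \ref{lem-chi} and \ref{lem-d} stay true.
\end{lemma}
\begin{proof}
The divisor $U$ is pseudo-effective by Lemma \ref{lem-chi}. So a curve on
$Z^\circ$ on which it is negative has negative square. Let $E\subset Z$ be
the strict transform of such a curve. Recall that
$G\cdot E=M\cdot E+\frac12B\cdot E$ is an integer.

If $E\subset B$, then $4p_a(E)-4-E^2+3M\cdot E<0$. Since $E$ is not nodal,
it is a $(-1)$-curve with $M\cdot E=1/2$ and $G\cdot E=0$. Contract it.

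If $E\not\subset B$, then $E$ is a $(-1)$-curve and
$(B^\circ+3M)\cdot E<2$. It meets the nodal curves at most once, as its
image has negative square. If it misses them, then $B\cdot E=M\cdot E=0$,
and we contract it. Otherwise $(B^\circ\cdot E,M\cdot E)$ is $(1,0)$ or
$(0,\frac12)$, so $G\cdot E=1$. We contract $E$ and then the image of the
nodal curve, on which $G$ has degree $0$.

In each case $B$ stays smooth. Contracting a $(-1)$-curve of $G$-degree $0$
or $1$ does not change $G\cdot(G+K_Z)$. The numbers $M^2$ and
$\vol(3M-\Gamma)$ do not decrease. So we can repeat until $U$ is nef.
\end{proof}

Let $\eo$ be the orbifold Euler number of $(Z^\circ,\frac12B^\circ)$, in
which singular points and points of $B^\circ$ have weight $1/2$. Noether's
formula on $Z$ turns Lemma \ref{lem-chi} into
\begin{equation}\label{eq-chi}
12\chi=\tfrac32M^2+\tfrac12U^2+2\eo+3M\cdot B^\circ.
\end{equation}
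With Lemma \ref{lem-d} this gives
\begin{equation}\label{eq-key}
12\chi-d\ge\tfrac12\bigl(U^2-\vol(3M-\Gamma)\bigr)+2\eo .
\end{equation}
The link with the discriminant is \eqref{eq-Delta}, which shows that
\begin{equation}\label{eq-Sh}
U-(3M-\Gamma)=2\KKK+\Gamma\ge2K_{Z^\circ}+\Delta.
\end{equation}

To estimate $\eo$ we use covers branched in even sets of curves (cf.\
\cite{DMP}). Consider the finite Galois covers $Z'\to Z^\circ$ that are
\'etale outside $B^\circ\cup\operatorname{Sing}Z^\circ$ and have
ramification index at most $2$ along $B^\circ$. Choose one that is branched
over as many components of this set as possible, and let $n$ be its degree.
The surface $Z'$ has only $A_1$-points. Let $\tilde Z$ be its minimal
resolution, and let $\tilde B$ be the unramified part of the preimage of
$B^\circ$. Then $\KKK$ pulls back to $K_{\tilde Z}+\frac12\tilde B$.

\begin{lemma}\label{lem-e}
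Let $\tilde Z$ be ruled, of irregularity $h$. Then
$n\eo\ge2-4h+\sum(g_i-1)$, where the $g_i$ are the genera of the irrational
components of $\tilde B$.
\end{lemma}
\begin{proof}
The components of $\tilde B$ and the exceptional curves are pairwise
disjoint. Their classes are independent in $H^2(\tilde Z,\ZZ/2)$. Otherwise
some of them would form the branch curve of a double cover, whose Galois
closure over $Z^\circ$ would contradict the choice of $Z'$.

Suppose that $r_0$ of the rational curves among them have even square and
$r_1$ have odd square. The intersection form modulo $2$ is non-degenerate,
so $2r_0+r_1\le b_2(\tilde Z)$. The number $n\eo$ is the orbifold Euler
number of $(Z',\frac12\tilde B)$. It is obtained from
$2-4h+b_2(\tilde Z)$ by subtracting $3/2$ for each exceptional curve,
subtracting $1$ for each rational component of $\tilde B$, and adding
$\sum(g_i-1)$. We subtract at most $\frac32r_0+r_1\le b_2(\tilde Z)$.
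\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-double}]
First let $\kappa(\KKK)\ge0$. Then $3\eo\ge\KKK^2$ by the orbifold
Bogomolov--Miyaoka--Yau inequality \cite[Theorem 0.1]{L1}. By
\eqref{eq-chi},
\[
12\chi-6M^2\ge\tfrac83\KKK^2+6\KKK\cdot M
=\tfrac43\KKK\cdot U+2\KKK\cdot M\ge0.
\]
So $d\le6M^2\le12\chi$ by Lemma \ref{lem-d}. From now on
$\kappa(\KKK)=-\infty$. Then $\tilde Z$ is ruled.

\emph{The case $h\ge2$.} Let $f$ be a fibre of the ruling of $\tilde Z$. The
ruling is Galois invariant and descends to a ruling of $Z^\circ$. The curve
$\Delta$ has degree at least $4$ on its fibres, since $X$ is not ruled. So
$(2\KKK+\Gamma)\cdot f\ge0$ by \eqref{eq-Sh}. Also $(\KKK+M)\cdot f\ge0$ by
Lemma \ref{lem-chi}.

On $\tilde Z$ the horizontal coefficients of $\tilde B+\Gamma$ are at most
$2$, and $M$ is nef. So by Theorem \ref{th-fol}(ii), both $2\KKK+\Gamma$ and
$2\KKK+2M$ are $\succeq4(h-1)f$. In other words,
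\[
3M-\Gamma\preceq U-4(h-1)f,\qquad M\preceq U-4(h-1)f.
\]
Let $Q$ be the positive part of $U-4(h-1)f$. Then $\vol(3M-\Gamma)\le Q^2$
and $M\preceq Q$. Hence, on $\tilde Z$,
\[
U^2\ge\bigl(Q+4(h-1)f\bigr)^2\ge\vol(3M-\Gamma)+8(h-1)M\cdot f.
\]
Lemma \ref{lem-e} and the Hurwitz formula give
$n\eo\ge-2+2(h-1)\KKK\cdot f$. Now \eqref{eq-key} yields
\[
n(12\chi-d)\ge4(h-1)(\KKK+M)\cdot f-4\ge-4.
\]

\emph{The case $h\le1$.} Now $\eo\ge-2$. On $Z^\circ$ put $u=\sqrt{U^2}$ and
$\omega=\sqrt{\vol(3M-\Gamma)}$. If $\omega\le u$, then $d\le12\chi+4$ by
\eqref{eq-key}.

Let $\omega>u$. By \eqref{eq-Sh}, the divisor $2K_Z+\Delta$ on the original
base $Z$ is not pseudo-effective. We run the minimal model program for it,
following \cite{I1}. Since $K_Z+\Delta$ is non-negative on the components of
$\Delta$, the program contracts only $(-1)$-curves with $\Delta\cdot E\le1$.
It cannot end with a $\PP^1$-bundle, or with $\PP^2$ and $\deg\Delta\le4$.
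In these cases a ruling would meet the discriminant in at most three points,
and $X$ would be ruled. (For a plane quartic, use the lines through one of
its smooth points.)

So $X$ is birational to a standard conic bundle over $\PP^2$ with quintic
discriminant. Such a threefold is rational or birational to a smooth cubic
\cite{Pa}, \cite{P3}. The former is excluded.

It remains to bound $d$. Let $H$ be the class of a line, and let $E_i$ be
the total transforms of the points blown up by $Z\to\PP^2$. The program
shows that $2K_Z+\Delta\succeq-H+\sum E_i$. For a nef class
$Q=bH-\sum b_iE_i$ we have $b_i\ge0$, and therefore
\[
(2K_Z+\Delta)\cdot Q\ge-\Bigl(b-\sum b_i\Bigr)\ge-\sqrt{Q^2}.
\]
Apply this to $U$ and to the positive part $Q$ of $3M-\Gamma$. By
\eqref{eq-Sh},
\[
u^2-\omega^2=(U-Q)\cdot(U+Q)\ge-(u+\omega).
\]
So $\omega\le u+1$, and \eqref{eq-key} gives $d\le12\chi+u+\frac92$.
Finally, $u^2<\omega^2\le9M^2$, so \eqref{eq-chi} gives
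$12\chi\ge\frac23u^2-4$. Thus $u\le\sqrt{18\chi+6}$ and
$d\le12\chi+\sqrt{18\chi}+7$.
\end{proof}

\end{document}
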